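# A short proof of the sharp threshold for maximal sections of $\ell_p$ balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazitikos and Eskenazis recently found the sharp dimension-free upper bound for central hyperplane sections of $B_p^n$ for every $p>2$. Ball's hyperplane is maximal for $p\ge p_0\approx26.265$, and the main diagonal is asymptotically maximal for $2<p<p_0$. We give a short, self-contained proof that treats all $p>2$ at once and needs no numerical evaluation of special functions or integrals. Normals with a large coordinate are handled by a new monotonicity property of the section function. The remaining normals are handled by a functional-differential equation for the Fourier transform of $e^{-|x|^p}$.

## 1. Introduction

Let $B_p^n$ be the unit ball of $\ell_p^n$, where $2<p<\infty$ and $n\ge2$. For a unit vector $a\in\mathbb R^n$ put
$$
A(a)=\frac{\operatorname{vol}_{n-1}(B_p^n\cap a^\perp)}{\operatorname{vol}_{n-1}(B_p^{n-1})}.
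$$
Write $d_m=(e_1+\dots+e_m)/\sqrt m$, and set
$$
T=2^{\frac12-\frac1p},\qquad 
G=\left(\frac6\pi\,\frac{\Gamma(1+1/p)^3}{\Gamma(1+3/p)}\right)^{1/2},\qquad 
M=\max\{T,G\}.
$$
The equation $T=G$ is equivalent to $2^{2/p}\Gamma(1/p)^3=\pi p^2\Gamma(3/p)$. It has a unique root $p_0\approx 26.265$ in $(2,\infty)$ [8]. We reprove existence and uniqueness in Section 6.

**Theorem 1** (Brazitikos–Eskenazis [2]). *For every $2<p<\infty$, $n\geq 2$ and unit vector $a\in\mathbb R^n$,*
$$
A(a)\le M. \tag{1}
$$
*More precisely:*

**(A)** *If $p\ge p_0$, then $A(a)\le A(d_2)=T$.*

**(B)** *If $2<p<p_0$, then $A(a)\le\lim_{m\to\infty}A(d_m)=G$.*

Letting $p\to\infty$ in (A) gives the case of the cube. Our proof also shows that (1) is strict unless $a=d_2$ up to signs and permutations.

### Previous results

Ball [1] proved that $d_2^\perp$ gives the maximal section of the cube. Oleszkiewicz [8] found $p_0$ and showed that for $2<p<p_0$ the main diagonal beats $d_2$ in high dimensions. Eskenazis, Nayar and Tkocz [3] proved (A) for $p\ge10^{15}$. König [6] proved (1) for $p\ge20$ away from even integers, assuming $\|a\|_\infty\le1/\sqrt2$. Tang and Tkocz [10, 11] gave a simple proof of Ball's theorem, and in [10] raised the problem of simplifying the proof in [3].

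As far as we know, the only previous proof of Theorem 1 is the one in [2]. It has two parts.

* For $\|a\|_\infty\le1/\sqrt2$, it establishes an integral inequality. This uses Beckner's sharp Hausdorff–Young inequality, separate treatment of the ranges $2<p<3$, $3\le p\le6$ and $p>6$, and numerical evaluations of special functions and integrals.
* For $\|a\|_\infty>1/\sqrt2$, it distinguishes six cases. These use the Brascamp–Lieb inequality, a symmetrization argument, a Lindeberg-type comparison, a stability version of the integral inequality, and a refinement of the induction in [3].

### What is new

The contribution of this paper is the proof, which has two new ingredients.

1. **Monotonicity.** Extend $A$ homogeneously with degree $-1$. Then $t\mapsto A(t,b)^{-p}-t^p$ is nondecreasing (Proposition 3). This reduces the case $\|a\|_\infty>1/\sqrt2$ to the case $\|a\|_\infty\le1/\sqrt2$ without loss, and replaces all six cases above.

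2. **A functional-differential equation.** Suitably normalized, the Fourier transform of $e^{-|x|^p}$ is $\Phi(s^2)$, where $\Phi'(t)=-\mathbb E\,\Phi(Ut)$ for a random variable $U\in(0,1)$. This bounds $\Phi$ both before and after its first zero. The second bound tends to $0$ as $p\to2$, which lets one elementary estimate cover all $p>2$.

Several ideas are borrowed. The density formula for sections is due to Meyer and Pajor [7], and the reduction to an integral inequality follows Haagerup [5] and Ball [1]. From [2] we take the envelope $(1-\theta s^2)^{1/\theta}$ and the idea of truncating at a level $\lambda$ and reducing to an endpoint inequality. The law of $U$ also appears in [2], as a representing measure for ratios of Taylor coefficients.

No result of these papers is assumed. Besides calculus and basic Fourier analysis, we use Jensen's inequality and two standard facts:

* A convolution of log-concave densities is log-concave [9].
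* Two nondecreasing functions of one random variable have nonnegative covariance (Chebyshev's inequality).

## 2. Sections as densities

Fix $2<p<\infty$. Let $X,X_1,X_2,\dots$ be independent with density
$$
f(x)=c^{-1}e^{-|x|^p},\qquad c=2\Gamma(1+1/p).
$$
For $a\neq0$, let $h_a$ be the density of $\sum_i a_iX_i$. It is even, positive, continuous and log-concave.

For a norm on a $k$-dimensional Euclidean space with unit ball $B$, we have $\int e^{-\|x\|^p}dx=\Gamma(1+k/p)\operatorname{vol}_k(B)$. Applying this on $a^\perp$ and on $\mathbb R^{n-1}$ gives, for unit $a$,
$$
A(a)=c^{1-n}\int_{a^\perp}e^{-\|x\|_p^p}\,dx=c\,h_a(0).
$$
We define $A(a)=c\,h_a(0)$ for every $a\ne0$. Then $A$ is homogeneous of degree $-1$. It is unchanged by permuting coordinates, changing their signs, or deleting zero coordinates. Also
$$
A(d_2)=c\sqrt2\int_{\mathbb R}f^2=T. \tag{2}
$$

The even moments of $X$ are
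$$
\mu_{2k}=\mathbb EX^{2k}=\frac{\Gamma((2k+1)/p)}{\Gamma(1/p)},
$$
so $G=c/\sqrt{2\pi\mu_2}$. Define
$$
\varphi(s)=\mathbb E\cos\big(s\sqrt{2/\mu_2}\,X\big).
$$
We have $|\varphi|\le1$, and $\varphi\in L^2$ by Plancherel's theorem. If $a$ has at least two nonzero coordinates, Fourier inversion therefore gives
$$
A(a)=G\cdot\frac2{\sqrt\pi}\int_0^\infty\prod_i\varphi(a_is)\,ds. \tag{3}
$$

## 3. Monotonicity in one coordinate

**Lemma 2.** *For every $b\ne0$, the function $z\mapsto h_b(z^{1/p})$ is log-convex on $(0,\infty)$.*

*Proof.* We may assume $b\in(0,\infty)^k$. If $k=1$, the function is an exponential, so let $k\ge2$. With $V=-\log h_b$, we must show that $V'(x)/x^{p-1}$ is nonincreasing, that is,
$$
x^2V''(x)\le(p-1)\,xV'(x)\qquad(x>0). \tag{4}
$$

Up to a factor independent of $x$, the value $h_b(x)$ is the integral of $e^{-\|y\|_p^p}$ over the hyperplane $L_x=\{y\in\mathbb R^k:\langle b,y\rangle=x\}$. Fix $x>0$. Let $Y$ be a random point of $L_x$ with density proportional to $e^{-\|y\|_p^p}$, and let $m=\mathbb EY$. Since $m\in L_x$, we have $L_{(1+\varepsilon)x}=L_x+\varepsilon m$. Hence
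$$
V((1+\varepsilon)x)-V(x)=-\log\mathbb E\,e^{-W(\varepsilon)},
\qquad W(\varepsilon)=\|Y+\varepsilon m\|_p^p-\|Y\|_p^p .
$$
We may differentiate twice under the integral. Indeed, $e^{-\|y+\varepsilon m\|_p^p}$ is $C^2$ in $\varepsilon$, and for $|\varepsilon|\le1$ its first two derivatives are $O(e^{-\|y\|_p^p/2})$. At $\varepsilon=0$ we obtain
$$
\begin{aligned}
xV'(x)&=\mathbb EW'(0)=p\sum_i m_i\,\mathbb E\big[Y_i|Y_i|^{p-2}\big],\\
x^2V''(x)&=\mathbb EW''(0)-\operatorname{Var}W'(0)\le p(p-1)\sum_i m_i^2\,\mathbb E|Y_i|^{p-2}.
\end{aligned}
$$
So (4) follows if, for each $i$,
$$
m_i\ge0\qquad\text{and}\qquad m_i\,\mathbb E|Y_i|^{p-2}\le\mathbb E\big[Y_i|Y_i|^{p-2}\big]. \tag{5}
$$

Let $g$ be the density of $\sum_{j\ne i}b_jX_j$. The density of $Y_i$ is proportional to $e^{-|y|^p}g(x-b_iy)$. Since $g$ is even,
$$
\mathbb E\big[Y_i\,\big|\,|Y_i|=r\big]=r\tanh\frac{D(r)}2,
\qquad D(r)=\log g(b_ir-x)-\log g(b_ir+x).
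$$
Here $D(0)=0$, and $D$ is nondecreasing because $\log g$ is concave. The conditional expectation is thus a nonnegative, nondecreasing function of $r\ge0$. This gives $m_i\ge0$. Since $r^{p-2}$ is also nondecreasing, Chebyshev's inequality gives the second part of (5). ∎

We write $(t,b)$ for the vector with first coordinate $t$ and remaining coordinates $b$.

**Proposition 3.** *For $b\ne0$ and $0<\sigma<t$,*
$$
A(t,b)^{-p}\ \ge\ A(\sigma,b)^{-p}+t^p-\sigma^p .
$$

*Proof.* Let $K(z)=h_b(z^{1/p})$. On the convex cone $\{\xi\ge0,\ \eta>0\}$ define
$$
J(\xi,\eta)=\int_{\mathbb R}e^{-\xi|x|^p}K(\eta|x|^p)\,dx,\qquad F=J^{-p}.
$$
By Lemma 2 the integrand is log-convex, hence convex, in $(\xi,\eta)$. So the set $\{F\ge1\}=\{J\le1\}$ is convex. Rescaling $x$ shows that $F$ is homogeneous of degree $1$.

For points $v,v'$ of the cone, $(v+v')/(F(v)+F(v'))$ is a convex combination of $v/F(v)$ and $v'/F(v')$. Therefore
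$$
F(v+v')\ge F(v)+F(v').
$$
Now $J(1,r^p)=c\,\mathbb E\,h_b(rX)=A(r,b)$ for $r>0$, and $J(0,\eta)=\eta^{-1/p}$ because $\int h_b=1$. Taking $v=(1,\sigma^p)$ and $v'=(0,t^p-\sigma^p)$ finishes the proof. ∎

## 4. The characteristic function

Expanding the cosine gives $\varphi(s)=\Phi(s^2)$, where $\Phi$ is the entire function
$$
\Phi(t)=\sum_{k\ge0}(-1)^kc_kt^k,\qquad c_k=\Big(\frac2{\mu_2}\Big)^k\frac{\mu_{2k}}{(2k)!}.
$$
In particular, $\Phi(t)=1-t+O(t^2)$.

Let $U$ be a random variable on $(0,1)$ with density proportional to $\sqrt x\,\rho(x)$, where $\rho(x)=(1-x^{p/2})^{-2/p}$. Equivalently, $U^{p/2}$ has the $\mathrm{Beta}(3/p,\,1-2/p)$ distribution. Put
$$
\theta=1-\mathbb EU>0,\qquad \lambda=\tfrac9{10}\,\theta .
$$

**Lemma 4.** *We have*
$$
\Phi'(t)=-\mathbb E\,\Phi(Ut). \tag{6}
$$
*Moreover, $\theta\le\frac25$ and $\mathbb E\log(1/U)\le\frac53\theta$. In particular, $\lambda\le\frac9{25}<\frac1e$.*

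In the language of Stein's method, (6) says that $\sqrt U X$, with $U$ independent of $X$, has the zero-bias distribution [4] of $X$.

*Proof.* The beta integral gives
$$
\mathbb EU^k
=\frac{\Gamma(\frac{2k+3}p)\,\Gamma(1+\frac1p)}{\Gamma(\frac3p)\,\Gamma(1+\frac{2k+1}p)}
=\frac{\mu_{2k+2}}{(2k+1)\mu_2\mu_{2k}}
=\frac{(k+1)c_{k+1}}{c_k}.
$$
Comparing coefficients proves (6).

Next, let $\psi(x)$ be either $\frac35-x$ or $\log\frac1x-\frac53(1-x)$. In both cases $\int_0^1\psi(x)\sqrt x\,dx=0$, and $\psi$ changes sign exactly once on $(0,1)$, from positive to negative, at some point $x_0$. For the second function, the sign pattern follows from convexity and $\psi(1)=0$. Since $\rho$ is increasing,
$$
\int_0^1\psi(x)\rho(x)\sqrt x\,dx=\int_0^1\psi(x)\big(\rho(x)-\rho(x_0)\big)\sqrt x\,dx\le0 .
$$
Thus $\mathbb E\psi(U)\le0$, which gives both inequalities. ∎

**Lemma 5.** *The function $\Phi$ has a first positive zero $t_0\le1/\theta$, and*
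$$
0<\Phi(t)\le(1-\theta t)^{1/\theta}\le e^{-t}\quad(0\le t<t_0),
\qquad\qquad |\Phi(t)|\le\lambda\quad(t\ge t_0).
$$

*Proof.* **Before the first zero.** Let $[0,t_0)$ be the maximal interval starting at $0$ on which $\Phi>0$. On this interval, (6) gives $\Phi'<0$, and then $\Phi''(t)=-\mathbb E[U\Phi'(Ut)]>0$. So $\Phi$ lies above its tangents there, and
$$
-\Phi'(t)=\mathbb E\,\Phi(Ut)\ge\Phi(t)-\theta t\,\Phi'(t).
$$
That is, $(1-\theta t)(-\Phi'(t))\ge\Phi(t)>0$. It follows that $t_0\le1/\theta$ and that $(\log\Phi)'(t)\le-1/(1-\theta t)$ on $[0,t_0)$. Integrating gives the first bound.

**After the first zero.** We use the elementary estimate
$$
\Big|\frac{\sin x}x-\cos x\Big|\le\frac{27}{25}\qquad(x>0). \tag{7}
$$
For $x\ge\frac52$, Cauchy–Schwarz bounds the left side by $\sqrt{1+x^{-2}}\le\sqrt{29}/5<\frac{27}{25}$. For $x\le\frac52$, the Taylor series of $\frac{\sin x}x-\cos x$ alternates with decreasing terms. Its sum therefore lies between $0$ and $P(x^2)$, where $P(y)=\frac y3-\frac{y^2}{30}+\frac{y^3}{840}$. The cubic $P$ is increasing, since $P'$ has negative discriminant, and $P(\frac{25}4)=1.071\ldots<\frac{27}{25}$. This proves (7).

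Integration by parts gives
$$
\mathbb E\cos(sX)=\int_0^\infty\frac{\sin sx}{sx}\,\big(-2xf'(x)\big)\,dx,
$$
and $-2xf'(x)$ is a probability density on $(0,\infty)$. Applying $s\frac{d}{ds}$, which commutes with rescaling, and using (7), we get $|s\varphi'(s)|\le\frac{27}{25}$. Equivalently, $|t\Phi'(t)|\le\frac{27}{50}$ for $t\ge0$. By Lemma 4,
$$
|\Phi'(t)+\Phi(t)|=\big|\mathbb E[\Phi(t)-\Phi(Ut)]\big|
\le\frac{27}{50}\,\mathbb E\log\frac1U\le\frac{27}{50}\cdot\frac53\,\theta=\lambda .
$$
Thus $|(e^t\Phi(t))'|\le\lambda e^t$. Integrating from $t_0$, where $\Phi$ vanishes, gives $|\Phi(t)|\le\lambda$ for $t\ge t_0$. ∎

## 5. The integral inequality

For $u\ge2$ define
$$
I(u)=2\sqrt{\frac u\pi}\int_0^\infty|\varphi(s)|^u\,ds .
$$
With $e^{-s^2}$ in place of $\varphi$, this expression would equal $1$. By (2) and (3), $G\,I(2)=T$.

**Proposition 6.** *Let $u>2$ and $w=\sqrt{u/2}\,\lambda^{u-2}$. Then $0<w<1$ and*
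$$
G\,I(u)<(1-w)\,G+w\,T\le M .
$$

*Proof.* We have $w<1$ because $\sqrt{u/2}\le e^{(u-2)/4}$ and $\lambda<1/e$. Put
$$
\ell=\log\frac1\lambda>1,\qquad H(y)=y^2\log\frac y\lambda,\qquad E=\{s>0:|\varphi(s)|>\lambda\}.
$$
By Lemma 5, every $s\in E$ satisfies $\theta s^2<1$ and
$$
\lambda<\varphi(s)\le(1-\theta s^2)^{1/\theta}\le e^{-s^2}. \tag{8}
$$

**Step 1.** We show that
$$
\int_EH(\varphi(s))\,ds<\int_0^\infty H(e^{-r^2})\,dr=\int_0^\infty(\ell-r^2)e^{-2r^2}\,dr. \tag{9}
$$
We use twice the inequality $1-e^{-x}\ge xe^{-x/2}$ for $x\ge0$, which is $\sinh(x/2)\ge x/2$.

Make the substitution $(1-\theta s^2)^{1/\theta}=e^{-r^2}$. Then
$$
s^2=\frac{1-e^{-\theta r^2}}\theta\ge r^2e^{-\theta r^2/2},
\qquad
\frac{ds}{dr}=\frac rs\,e^{-\theta r^2}\le e^{-3\theta r^2/4}.
$$
The function $H$ is nonnegative and increasing on $[\lambda,\infty)$, so (8) gives
$$
\int_EH(\varphi(s))\,ds\le\int_0^{\sqrt\ell}(\ell-r^2)e^{-2r^2}e^{-3\theta r^2/4}\,dr .
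$$
Hence (9) follows from
$$
\int_{\sqrt\ell}^\infty(r^2-\ell)e^{-2r^2}\,dr
\ <\ \frac\theta{10e}\ \le\ 
\int_0^{\sqrt\ell}(\ell-r^2)e^{-2r^2}\big(1-e^{-3\theta r^2/4}\big)\,dr. \tag{10}
$$

In the left integral of (10), substitute $r^2=\ell+x$ and use $\ell>1$. Then apply Jensen's inequality to the concave function $x/\sqrt{1+x}$. The integral is at most
$$
\frac{\lambda^2}4\int_0^\infty\frac x{\sqrt{1+x}}\,2e^{-2x}\,dx
\le\frac{\lambda^2}4\cdot\frac{1/2}{\sqrt{3/2}}
=\frac{\lambda^2}{4\sqrt6}<\frac{\lambda^2}9=\frac{\theta\lambda}{10}<\frac\theta{10e}.
$$

For the right integral, we use $2+\frac{3\theta}8\le\frac73$ and the tangent-line bound $e^{-x}\ge(2-x)/e$ to get
$$
e^{-2r^2}\big(1-e^{-3\theta r^2/4}\big)\ge\frac{3\theta}4\,r^2e^{-7r^2/3}\ge\frac{3\theta}{4e}\,r^2\Big(2-\frac73r^2\Big).
$$
The integrand in (10) is nonnegative and $\ell>1$, so we may first replace $\ell$ by $1$. The integral is then at least
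$$
\frac{3\theta}{4e}\int_0^1r^2(1-r^2)\Big(2-\frac73r^2\Big)dr=\frac{3\theta}{4e}\cdot\frac2{15}=\frac\theta{10e}.
$$
This proves (10), and hence (9).

**Step 2.** Let $k=u-2>0$. For $y>0$, put $z=(y/\lambda)^k$ and write
$$
\lambda^{-k}y^u-y^2=kH(y)+R(y),\qquad R(y)=y^2(z-1-\log z).
$$
The function $R$ is nonnegative everywhere and increasing on $[\lambda,\infty)$. Outside $E$ we have $\lambda^{-k}|\varphi|^u-\varphi^2\le0$. Using (9) for the term with $H$ and (8) for the term with $R$, we obtain
$$
\int_0^\infty\big(\lambda^{-k}|\varphi|^u-\varphi^2\big)\,ds
\le\int_E\big(kH(\varphi)+R(\varphi)\big)\,ds
<\int_0^\infty\big(\lambda^{-k}e^{-us^2}-e^{-2s^2}\big)\,ds .
$$
Multiplying by $2\lambda^k\sqrt{u/\pi}$ gives $I(u)-wI(2)<1-w$. Since $G\,I(2)=T$, this is the claim. ∎

## 6. Proof of Theorem 1

Let $a$ be a unit vector. We may assume $a_1\ge a_2\ge\dots\ge0$.

**Normals with $a_1\le1/\sqrt2$.** Discard the zero coordinates. The weighted AM–GM inequality gives
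$$
\prod_i|\varphi(a_is)|\le\sum_ia_i^2\,|\varphi(a_is)|^{1/a_i^2}.
$$
Every exponent $a_i^{-2}$ is at least $2$. By (3), Proposition 6 and $G\,I(2)=T$,
$$
A(a)\le\sum_ia_i^2\,G\,I(a_i^{-2})\le M .
$$
The last inequality is strict unless every exponent equals $2$, that is, unless $a=d_2$.

**Normals with $a_1>1/\sqrt2$.** Write $a=(t,b)$ and $\sigma=\|b\|_2<t$. If $b=0$, then $A(a)=1<M$. Otherwise, $(\sigma,b)/(\sqrt2\,\sigma)$ is a unit vector whose coordinates are all at most $1/\sqrt2$. The previous case and homogeneity give
$$
A(\sigma,b)^{-p}\ge\Big(\frac{\sqrt2\,\sigma}M\Big)^p=2\sigma^p\Big(\frac TM\Big)^p .
$$
By Proposition 3 and $T\le M$,
$$
A(a)^{-p}\ge2\sigma^p\Big(\frac TM\Big)^p+t^p-\sigma^p\ge\Big(\frac TM\Big)^p(t^p+\sigma^p)>M^{-p}.
$$
The last step uses $t^p+\sigma^p>2^{1-p/2}=T^{-p}$, which follows from $t^2+\sigma^2=1$ and the strict convexity of $x^{p/2}$. This proves (1), together with the assertion about strictness.

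**The diagonal limit.** By (3),
$$
A(d_m)=G\cdot\frac2{\sqrt\pi}\int_0^\infty\Phi(s^2/m)^m\,ds .
$$
The integrand tends pointwise to $e^{-s^2}$. By Lemma 5, it lies between $0$ and $e^{-s^2}$ for $s^2<mt_0$. The integral over $s^2\ge mt_0$ has absolute value at most $\sqrt m\,\lambda^{m-2}\int_0^\infty\varphi^2$, which tends to $0$. Dominated convergence gives $A(d_m)\to G$.

**The threshold.** It remains to compare $G$ and $T$, as was first done in [8]. With $\alpha=1/p$, the quantity $\log(G/T)$ equals
$$
\delta(\alpha)=\tfrac12\log\tfrac6\pi+\tfrac32\log\Gamma(1+\alpha)-\tfrac12\log\Gamma(1+3\alpha)-\big(\tfrac12-\alpha\big)\log2 .
$$
For $0\le\alpha\le\frac12$ and $k\ge1$ we have $\frac{k+3\alpha}{k+\alpha}\le\frac53<\sqrt3$. Since $(\log\Gamma)''(1+x)=\sum_{k\ge1}(k+x)^{-2}$, it follows that
$$
\delta''(\alpha)=\frac32\sum_{k\ge1}\Big(\frac1{(k+\alpha)^2}-\frac3{(k+3\alpha)^2}\Big)<0 .
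$$
From $\Gamma(x+1)=x\Gamma(x)$ and $\Gamma(\frac32)=\frac{\sqrt\pi}2$ we get
$$
\delta(0)=\tfrac12\log\tfrac3\pi<0,\qquad\delta(\tfrac12)=0,\qquad\delta'(\tfrac12)=\log2-1<0 .
$$
So the strictly concave function $\delta$ has exactly one zero $1/p_0$ in $(0,\frac12)$. It is negative on $(0,1/p_0)$ and positive on $(1/p_0,\frac12)$. Thus $M=T=A(d_2)$ for $p\ge p_0$, and $M=G=\lim_mA(d_m)$ for $2<p<p_0$. Together with (1), this proves (A) and (B). ∎
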